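\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\arc}[1]{\overset{\mbox{\scriptsize #1}}{\rule[0.55ex]{2cm}{0.5pt}}}

\begin{document}

\title{A Short Derivation of the Relative Equilibria in the Spherical, Finite Density 3-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scheeres showed that three gravitating spheres of a common density have 28 families of relative equilibria, that none of these exists at every angular momentum, and that an energetically stable equilibrium is always present. We give a short proof of this theorem, including the bifurcation chart, that uses no numerical computation. When the spin rate is taken as the parameter, each possible set of contacts is seen to carry exactly one arc of equilibria, so that the count is $2\cdot 2^3+3\cdot 2^2$. Stability and bifurcations are then settled by three elementary lemmas.
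\end{abstract}

\section{Introduction}

Three gravitating point masses can rotate rigidly in five ways, given by the collinear solutions of Euler and the equilateral solutions of Lagrange. Solid spheres can also rest on one another and store angular momentum in their spins. Their relative equilibria therefore change with the total angular momentum $H$, and some of them minimize the energy. This makes the problem a useful model for small asteroids whose spin is slowly changing.

Scheeres solved the case of equal spheres in \cite{S12}. In \cite{S16} he allowed arbitrary radii, found 28 relative equilibria, and charted their stability and bifurcations. These results were applied to escape after fission in \cite{S16b}. The proof in \cite{S16}, which is the only one we know of, takes seven classes of configurations in turn. It computes second variations class by class and settles several inequalities by plotting level sets over the space of radii.

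This paper replaces that analysis by three observations. First, at a given spin rate the equilibrium conditions for a triangle decouple, one for each side, while those for a line reduce to the position of a ray relative to a quadrant. This gives all of the families and all of their junctions at once. Second, a single concavity argument shows that every equilibrium with two free distances is unstable. Third, $H^2$ is convex along the one class of families on which the shape of $H$ is not obvious. Such a family thus has at most one fold, a fact that is used in \cite{S16} but not derived there.

Several ingredients come from earlier work. The amended potential is Smale's \cite{smale}. The names of the families, the first variation formulas and the monotonicity argument in Section \ref{sec:line} are from \cite{S16}, and the use of a global minimum follows \cite{S12}. Reading stability from the slope of a branch is Poincar\'e's idea (see \cite{maddocks}); it is applied to this problem in \cite{S16} and to orbiting dumbbells in \cite{morey}. For bodies with no contacts, Lemma \ref{lem:two} is a special case of results of Moeckel \cite{M90,M17}. Everything that we use is proved below.

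The theorem is stated first. The problem is then defined, the three lemmas are established, and the proof is given and summarized. An Appendix, which the theorem does not need, proves by hand some finer features of the chart.

\section{Main Result}

Number the bodies so that their radii satisfy $r_1\ge r_2\ge r_3>0$, and let $d_{ij}$ be the distance between the centers of bodies $i$ and $j$. A \emph{family} consists of all relative equilibria that have the same touching pairs and the same arrangement. The arrangement is the orientation if the centers form a triangle, and the choice of middle body if they lie on a line. Table \ref{tab} gives the names used in \cite{S16}.

\begin{theorem}\label{thm}
The following hold in the spherical full 3-body problem, for any radii.
\begin{enumerate}
\item There are exactly 28 families of relative equilibria, those of Table \ref{tab}. Each is a nonempty arc.
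\item No family exists, and hence none is energetically stable, for all $H\ge0$. For every $H\ge 0$ at least one relative equilibrium is energetically stable.
\item The arcs are joined as in Fig.\ \ref{fig}, and in no other way. On LR and ER, $H$ is itself a parameter along the arc. On every other arc $H$ is an explicit function with at most one critical point, which is a minimum (a fold). Away from the junctions, stability is as listed in Table \ref{tab}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllcl}
\hline
Class & Shape & Contacts & Families & Stable\\
\hline
Lagrange Resting, LR & triangle & all & 2 & always\\
Transitional Resting, TR$ijk$ & triangle & $ij$, $jk$ & 6 & iff $\partial H/\partial d_{ik}>0$\\
Isosceles, IS$ij$-$k$ & triangle & $ij$ & 6 & never\\
Lagrange Orbital, LO & triangle & none & 2 & never\\
Euler Resting, ER$ijk$ & line & $ij$, $jk$ & 3 & iff $H$ is above $\circ_{ijk}$\\
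Euler Aligned, EA$ij$-$k$ & line & $ij$ & 6 & iff $\partial H/\partial d_{jk}>0$\\
Euler Orbital, EO$ijk$ & line & none & 3 & never\\
\hline
\end{tabular}
\caption{The 28 families. On a line, body $j$ is in the middle.}
\label{tab}
\end{table}

\begin{figure}[ht]
\[
\begin{array}{ccccccc}
0 & \arc{LR} & \bullet & \arc{TR132} & \circ_{132} & & \\[1ex]
\infty & \arc{IS23-1} & \bullet & \arc{TR123} & \circ_{123} & & \\[1ex]
\infty & \arc{IS13-2} & \bullet & \arc{TR213} & \circ_{213} & & \\[1ex]
\infty & \arc{IS12-3} & \bullet & \arc{LO} & \infty & & \\[3ex]
0 & \arc{ER$ijk$} & \circ_{ijk} & \arc{ER$ijk$} & \bullet & \arc{EA$ij$-$k$} & \infty\\[1ex]
\infty & \arc{EA$kj$-$i$} & \bullet & \arc{EO$ijk$} & \infty & &
\end{array}
\]
\caption{The bifurcation chart. The first four rows occur once for each orientation. The last two occur once for each middle body $j$, with $k$ the end body that is released first from ER$ijk$. The symbols $0$ and $\infty$ give $H$ at a free end, and a contact opens at each $\bullet$. The symbol $\circ_{ijk}=\circ_{kji}$ denotes one point of ER$ijk$, where the two mirror-image TR$ijk$ arcs are attached. Some points $\bullet$ coincide if $r_2=r_3$ or if both end bodies are released together.}
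\label{fig}
\end{figure}

\section{Problem Statement}

\subsection{The Spherical Full 3-Body Problem}

The bodies are homogeneous spheres of the same density. Units are chosen so that the total mass and the gravitational constant are 1, giving $m_i=r_i^3/(r_1^3+r_2^3+r_3^3)$. As in \cite{S16}, the system rotates about its axis of maximum inertia, so the centers lie in a plane normal to the angular momentum. A configuration is a placement of the three labeled centers in this plane, up to translation and rotation, such that
\[
d_{ij}\ \ge\ \ell_{ij}:=r_i+r_j .
\]
The largest contact distance is $L:=\ell_{12}$. The potential energy, moment of inertia and amended potential are
\[
\U=-\sum_{i<j}\frac{m_im_j}{d_{ij}},\qquad
I=I_S+\sum_{i<j}m_im_jd_{ij}^2,\qquad
\E=\frac{H^2}{2I}+\U,
\]
where $I_S=\frac25\sum m_ir_i^2$. Write $\lambda=(H/I)^2$ for the squared spin rate. As a function of the three distances, at fixed $H$, the amended potential satisfies
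\begin{equation}\label{eq:grad}
\frac{\partial\E}{\partial d_{ij}}=m_im_jd_{ij}\left(d_{ij}^{-3}-\lambda\right).
\end{equation}

In the rotating frame the gravitational and centrifugal forces do virtual work $-\delta\U+\frac12\lambda\,\delta I=-\delta\E$, which must be balanced by the contacts. Also, by the Cauchy--Schwarz inequality the kinetic energy is at least $H^2/(2I)$, with equality for rigid rotation. Hence a configuration with $\E$ greater than the total energy cannot be reached. These two facts give the usual definitions.

\begin{definition}
A configuration, with a value of $H$, is a \emph{relative equilibrium} if $\delta\E=\sum N_{ij}\,\delta d_{ij}$ for contact forces $N_{ij}\ge0$ that vanish for pairs that do not touch. It is \emph{energetically stable}, or simply stable, if it is a strict local minimum of $\E$ at this value of $H$.
\end{definition}

\subsection{Coordinates}\label{sec:coord}

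Near a triangle the three distances are coordinates, and $N_{ij}$ is given by Eqn.\ \ref{eq:grad}.

Near a line with body $j$ in the middle, bodies $i$ and $k$ cannot touch. We use $x=d_{ij}$, $y=d_{jk}$ and the angle at $j$. By reflection symmetry the derivative of $\E$ in the angle vanishes on the line, and there $N_{ij}=\partial\E/\partial x$ and $N_{jk}=\partial\E/\partial y$. To test stability we replace the angle by
\[
u=x+y-d_{ik}\ \ge\ 0 .
\]
The values $(x,y,u)$ determine the configuration up to reflection, and $\E$ is smooth in them.

In both cases the contact constraints are lower bounds on coordinates, and the contact forces are the corresponding partial derivatives. In particular, every local minimum of $\E$ is a relative equilibrium.

\section{Background and Supporting Results}

The first two lemmas decide stability according to the number of free distances.

\begin{lemma}\label{lem:two}
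Every IS, LO and EO equilibrium is unstable.
\end{lemma}

\begin{proof}
Keep the contacts, and for EO keep the bodies on a line. At least two distances can still vary independently in both directions, and all three $d_{ij}$ are affine functions of these. Freeze $\lambda$ at its equilibrium value and put $V=\U-\frac12\lambda I$. Since $-1/d-\frac12\lambda d^2$ is strictly concave in $d$, the function $V$ is strictly concave in the free distances. At the equilibrium its gradient equals that of $\E$, which is zero, so $V$ has a strict maximum there. The gradient of $I$ is nonzero, so the level set of $I$ contains a curve through the equilibrium. On this curve $\E-V$ is constant, and so $\E$ too has a strict maximum.
\end{proof}

\begin{lemma}\label{lem:one}
Let an equilibrium lie at $(t_0,0,0)$ in coordinates $(t,v_1,v_2)$, where $t$ is free and $v_1,v_2\ge0$. Assume that $\partial\E/\partial v_1$ and $\partial\E/\partial v_2$ are positive there. On the line $v_1=v_2=0$ assume that $I'(t)>0$, and that $\E'(t)=0$ when $H=h(t)>0$. Then the equilibrium is stable if $h'(t_0)>0$. It is unstable if $h'(t_0)<0$ or if $h$ has a strict local minimum at $t_0$.
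\end{lemma}

\begin{proof}
Near the equilibrium $\E$ is strictly increasing in $v_1$ and $v_2$, so only the line $v_1=v_2=0$ needs to be tested. There $\E'=\U'-H^2I'/(2I^2)$, and $\U'=h^2I'/(2I^2)$ by the definition of $h$. With $H=h(t_0)$ this gives
\[
\E'(t)=\frac{I'(t)}{2I(t)^2}\left(h(t)^2-h(t_0)^2\right).
\]
This changes from negative to positive at $t_0$ in the first case. In the other two cases it is positive just to the left of $t_0$.
\end{proof}

The last lemma describes the two forms that $H$ takes along a family.

\begin{lemma}\label{lem:fold}
Let $A,B,a,I_0,\mu,p,q$ be positive, with $p+q=1$. Each function below has exactly one critical point on $(0,\infty)$, a strict minimum, and tends to $\infty$ at both ends.
\begin{enumerate}
\item[(a)] $h(t)=(A+Bt^2)\,t^{-3/2}$. Its derivative has the sign of $Bt^2-3A$.
\item[(b)] $h(y)=(I_0+\mu R^2)\sqrt{g/R}$, where $R=y+pa$, $z=y+a$ and $g=pz^{-2}+qy^{-2}$.
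\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the limits in (b) are immediate. It remains to show that
\[
h^2=I_0^2\,\frac gR+2I_0\mu\,Rg+\mu^2R^3g
\]
has a positive second derivative. The term $g/R$ is convex, being a product of positive, decreasing, convex functions. For a constant $c$,
\[
\left(\frac{R}{(R-c)^2}\right)''=\frac{2R+4c}{(R-c)^4},\qquad
\left(\frac{R^3}{(R-c)^2}\right)''=\frac{6c^2R}{(R-c)^4}.
\]
Apply these to $z=R+qa$ and $y=R-pa$. The second formula gives $(R^3g)''>0$, and the first gives
\[
(Rg)''=2R\left(pz^{-4}+qy^{-4}\right)+4pqa\left(y^{-4}-z^{-4}\right)>0 .\qedhere
\]
\end{proof}

\section{Existence, Stability and Bifurcation of Relative Equilibria}

We now prove Theorem \ref{thm}, treating all triangles together and then all lines together.

\subsection{Triangular Configurations}\label{sec:tri}

\paragraph{Existence:}
Put $\rho=\lambda^{-1/3}\in(0,\infty]$. By Eqn.\ \ref{eq:grad}, a triangle is an equilibrium if and only if every side is at most $\rho$, with equality for each pair that does not touch. So if $C$ is the set of touching pairs, then
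\begin{equation}\label{eq:sides}
d_{ij}=\ell_{ij}\ \text{ for } ij\in C,\qquad d_{ij}=\rho\ \text{ for } ij\notin C,
\end{equation}
and $\rho\ge d_{12}\ge L$.

Conversely, choose any set $C$ and any $\rho>L$. The lengths in Eqn.\ \ref{eq:sides} have exactly the contacts $C$, each with a positive force, provided that they form a triangle. They always do for LR, whose sides are $r_i+r_j$, and for IS and LO, where the longest side occurs at least twice. For TR$ijk$ they do so when $\rho<\ell_{ij}+\ell_{jk}$, and this bound exceeds $r_1+r_2+r_3>L$. Thus each of the $2^3$ sets $C$, in each of the two orientations, gives one nonempty arc that starts at $\rho=L$. There are 16 triangular families.

\paragraph{Bifurcation:}
At $\rho=L$ we have $d_{12}=L$ whether or not $12\in C$. Hence for each of the four sets $C\subseteq\{13,23\}$ the arcs of $C$ and $C\cup\{12\}$ start at the same equilibrium. These are the points $\bullet$ in the first four rows of Fig.\ \ref{fig}, and they are distinct unless $r_2=r_3$. At their other end the two TR$ijk$ arcs flatten onto the resting line with $\lambda=(\ell_{ij}+\ell_{jk})^{-3}$, which is the point $\circ_{ijk}$.

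Along any of the arcs $H=I\sqrt\lambda$ is
\begin{equation}\label{eq:Htri}
H=(A+B\rho^2)\rho^{-3/2},\qquad
A=I_S+\sum_{ij\in C}m_im_j\ell_{ij}^2,\qquad B=\sum_{ij\notin C}m_im_j .
\end{equation}
On LR we have $B=0$, and $H$ decreases to $0$ at $\rho=\infty$. On TR, IS and LO, Lemma \ref{lem:fold}(a) applies.

\paragraph{Stability:}
Let $\rho>L$, so that opening any contact raises $\E$. Then LR is stable. For TR, Lemma \ref{lem:one} applies with $t=d_{ik}$ and with $v_1,v_2$ the gaps at the two contacts. IS and LO are unstable by Lemma \ref{lem:two}.

\subsection{Collinear Configurations}\label{sec:line}

\paragraph{Existence:}
Fix the middle body $j$, and put $a=\ell_{ij}$, $b=\ell_{jk}$ and $z=x+y$. The configurations form the quadrant $x\ge a$, $y\ge b$. By Eqn.\ \ref{eq:grad},
\[
N_{ij}=m_i(m_jx+m_kz)(\Lambda_i-\lambda),\qquad N_{jk}=m_k(m_jy+m_iz)(\Lambda_k-\lambda),
\]
where
\[
z^3\Lambda_i=\frac{m_j(z/x)^2+m_k}{m_j(x/z)+m_k},\qquad
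z^3\Lambda_k=\frac{m_j(z/y)^2+m_i}{m_j(y/z)+m_i}.
\]
As $y/x$ goes from $0$ to $\infty$, the first fraction increases strictly from $1$ to $\infty$ and the second decreases strictly from $\infty$ to $1$. Hence there is a number $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\Lambda_i-\Lambda_k\ \text{ has the sign of }\ y-\kappa x,\qquad\text{and}\qquad \Lambda_i,\Lambda_k>z^{-3}.
\end{equation}
Equilibrium means that $\lambda\le\Lambda_i$, with equality if $x>a$, and that $\lambda\le\Lambda_k$, with equality if $y>b$. Exchanging the names $i$ and $k$ if necessary, assume that $b\ge\kappa a$. The four possible sets of contacts then give
\[
\begin{array}{llll}
\mbox{ER$ijk$:} & x=a, & y=b, & 0\le\lambda\le\Lambda_k,\\
\mbox{EA$ij$-$k$:} & x=a, & y>b, & \lambda=\Lambda_k,\\
\mbox{EA$kj$-$i$:} & x>a,\ x\ge b/\kappa, & y=b, & \lambda=\Lambda_i,\\
\mbox{EO$ijk$:} & x>b/\kappa, & y=\kappa x, & \lambda=\Lambda_i=\Lambda_k .
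\end{array}
\]
Each is one nonempty arc. With three choices of $j$ there are $3\cdot2^2=12$ collinear families.

\paragraph{Bifurcation:}
The list shows that ER$ijk$ ends where EA$ij$-$k$ starts, and that EA$kj$-$i$ and EO$ijk$ both start at $(x,y)=(b/\kappa,b)$. These two junctions coincide only if $b=\kappa a$. By Eqn.\ \ref{eq:kappa} the point $\circ_{ijk}$, where $\lambda=z^{-3}$, is interior to ER$ijk$. All ends of all arcs are now accounted for.

On ER the inertia is constant, so $H=I\sqrt\lambda$ increases with $\lambda$. On EO, $\lambda$ is a constant multiple of $x^{-3}$, so $H$ is a constant multiple of
\begin{equation}\label{eq:HEO}
(I_S+Bx^2)x^{-3/2},\qquad B=m_im_j+m_jm_k\kappa^2+m_im_k(1+\kappa)^2 ,
\end{equation}
and Lemma \ref{lem:fold}(a) applies. On EA$ij$-$k$ put
\[
s=m_i+m_j,\quad p=m_i/s,\quad q=m_j/s,\quad \mu=sm_k,\quad I_0=I_S+spqa^2 .
\]
Then $R=y+pa=pz+qy$ is the distance from body $k$ to the center of mass of the touching pair. We have $I=I_0+\mu R^2$ and $\Lambda_k=g/R$, so $H$ is the function in Lemma \ref{lem:fold}(b). Its slope has the sign of
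\begin{equation}\label{eq:Delta}
\Delta:=R\,(\log H^2)'=\frac{4\mu R^2}{I}-1-\frac{2R\,(pz^{-3}+qy^{-3})}{g}.
\end{equation}
The same formulas, with $i$ and $k$ exchanged, hold on EA$kj$-$i$.

\paragraph{Stability:}
Away from the junctions every contact force is positive. By Eqn.\ \ref{eq:grad}, on the line
\[
\frac{\partial\E}{\partial u}=m_im_kz\,(\lambda-z^{-3}).
\]
Thus ER is stable above $\circ_{ijk}$, where all three derivatives in $(x,y,u)$ are positive, and unstable below it. On EA we have $\partial\E/\partial u>0$ by Eqn.\ \ref{eq:kappa}. So Lemma \ref{lem:one} applies, with $t$ the free distance, $v_1$ the gap at the contact and $v_2=u$. EO is unstable by Lemma \ref{lem:two}. This completes parts 1 and 3.

\subsection{Minimum Energy Configurations}

Only LR and ER exist at $H=0$, and on these families $H$ is bounded. So no family exists for all $H$.

Now fix $H$ and let $e=-\max m_im_j/\ell_{ij}$. If one distance is large then so is a second, and hence $\liminf\E\ge e$ along any sequence of configurations that leaves every compact set. On the other hand, put a maximizing pair in contact and the third body $k$ at a large distance $R$. Then
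\[
\E=e-m_k(1-m_k)/R+O(R^{-2})<e .
\]
Therefore $\E$ attains a global minimum. Every minimizer is a relative equilibrium, by Section \ref{sec:coord}. By part 3, each family has at most two members with the given $H$. The minimizers are thus finite in number, so each is a strict local minimum and is stable. This proves part 2 and the theorem. \qed

\section{Summary}

Each arrangement of the bodies, with each set of contacts that it allows, carries exactly one arc of equilibria. This gives $16+12=28$ families. For small $H>0$ only the two LR families are stable, and for large $H$ only the six EA families are.

For given radii the chart is fixed by explicit signs. The body released from ER$ijk$ is determined by the sign of $\Lambda_i-\Lambda_k$ at $(a,b)$. An arc has a fold, called an $H$-Bifurcation in \cite{S16}, exactly when $H$ is decreasing at its start and increasing at its far end. These slopes are read from Eqns.\ \ref{eq:Htri}, \ref{eq:HEO} and \ref{eq:Delta}. The same slopes tell whether an equilibrium continues past a junction to larger $H$ or terminates there.

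The Appendix shows that several of the signs do not depend on the radii. The LR family always terminates, and every IS arc has a fold. Among the TR families only TR132 can have a stable part. Among the ER families only ER132 can pass directly into a stable orbit, and it does so by releasing body 2. All of this agrees with \cite{S16}.

Both exceptional behaviors occur for the radii $(5,5,1)$. At the flat end of TR132 we have $B\rho^2\approx35.7>30.3\approx3A$. At the start of EA13-2 we have $R=251/21$, $\mu R^2=250/7$ and $I=57502/1255$, and Eqn.\ \ref{eq:Delta} gives $\Delta\approx0.064>0$. By symmetry $\Delta$ has the same value at the start of EA23-1.

This example also calls for a small amendment to \cite{S16}, where the EA arc that meets EO is described as always having a fold. By continuity, when $r_1$ is slightly larger than 5 the arc EA23-1 leaves EO132 with no fold. At the junctions with EO we therefore make no claim uniform in the radii, and Eqn.\ \ref{eq:Delta} decides each case.

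\section*{Appendix}

\subsection*{Signs That Do Not Depend on the Radii}

\begin{proposition}
For all radii $r_1\ge r_2\ge r_3>0$:
\begin{enumerate}
\item[(a)] $H$ is decreasing at the start of every TR and IS arc, and along the whole of TR123 and TR213.
\item[(b)] ER132 ends at the start of EA13-2.
\item[(c)] $H$ is decreasing at the start of any EA arc that meets ER123 or ER213.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J=\sum m_ir_i^2$, so that $3I_S=\frac65J$. We use the inequality
\begin{equation}\label{eq:cs}
\alpha\beta(v+w)^2\le\alpha v^2+\beta w^2\qquad(\alpha+\beta=1),
\end{equation}
whose two sides differ by $(\alpha v-\beta w)^2$. With $t=r_3/r_2\le1$ it gives
\begin{equation}\label{eq:key}
m_1(m_2+m_3)L^2\le J+m_3(r_2^2-r_3^2)=J+m_2r_2^2\,t^3(1-t^2)\le\tfrac98J<3I_S ,
\end{equation}
because $t^3(1-t^2)\le\frac14$ and $m_2r_2^2\le\frac12J$.

(a) On TR and IS we have $B\le m_1(m_2+m_3)$, so $BL^2<3A$ by Eqn.\ \ref{eq:key}. On TR123 and TR213 bodies 1 and 2 touch, $B\le m_1m_2$ and $\rho\le2L$. Hence
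\[
B\rho^2\le4m_1m_2L^2<3m_1m_2L^2+3I_S\le3A .
\]

(b) Take $(i,j,k)=(1,3,2)$, so that $a\ge b$ and $z=a+b$. Then
\[
z^3\Lambda_1-1=\frac{m_3b\,(z^2+za+a^2)}{a^2(m_3a+m_2z)},\qquad
z^3\Lambda_2-1=\frac{m_3a\,(z^2+zb+b^2)}{b^2(m_3b+m_1z)} .
\]
So $\Lambda_1\ge\Lambda_2$ follows if $b^3(r_3^3b+r_1^3z)\ge a^3(r_3^3a+r_2^3z)$. Since $r_1b-r_2a=r_3(a-b)$, the difference of the two sides is
\[
zr_3(a-b)\left[r_1^2b^2+r_1r_2ab+r_2^2a^2-r_3^2(a^2+b^2)\right]\ge0 ,
\]
and it is positive if $r_1>r_2$.

(c) Consider EA$ij$-$k$ at $y=b$, where either $k=3$ or $i=3$. Since
\[
R\,(pz^{-3}+qy^{-3})-g=pqa\,(y^{-3}-z^{-3})>0,
\]
we have $\Delta<4\mu R^2/I-3$. It is therefore enough to show that $\mu R^2\le3I_0$.

If $k=3$ then $a=L$, $R\le(1+p)L$ and $s(1+p)^2=s+2m_i+pm_i\le5m_1$. By Eqn.\ \ref{eq:key},
\[
\mu R^2\le5m_1m_3L^2\le3m_1m_2L^2+m_1(m_2+m_3)L^2<3I_0 .
\]

If $i=3$, write $R=r_k+(r_j+pa)$. Equation \ref{eq:cs} and $sp=m_3$ give
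\[
\mu R^2-3spqa^2\le m_kr_k^2+m_jr_j^2+m_3\left[r_j^2+2r_ja-(3-4p)a^2\right].
\]
With $t=r_3/r_j\le1$ we have $p=t^3/(1+t^3)\le t/2$. The bracket is thus at most
\[
r_j^2\left[3+2t-(3-2t)(1+t)^2\right]=r_j^2\left[t^2-2t(1-t^2)\right]\le r_3^2 .
\]
Hence $\mu R^2\le3spqa^2+J<3I_0$.
\end{proof}

\end{document}
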